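\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}(2)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RS}{R^{\mathbb{S}^4}}
\newcommand{\RC}{R^{\mathbb{CP}^2}}

\begin{document}

\title[Unitary Symmetry and Li's Sphere Theorem]{Unitary Symmetry, Isotropic Curvature, and Li's Sphere Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiaolong Li's sphere theorem for closed manifolds with finite fundamental group on which
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}>\tfrac12\left(R_{1212}+R_{3434}\right)
\]
holds for every orthonormal four-frame. The main point is that this condition forces positive isotropic curvature. An average over $\U$ reduces that implication to two examples, the round sphere and the complex projective plane.
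\end{abstract}

\maketitle

\section{Introduction}

By the work of Berger \cite{Berger60} and Klingenberg \cite{Klingenberg61}, a complete, simply connected Riemannian manifold with sectional curvatures in $(1,4]$ is a topological sphere. Micallef and Moore \cite{MM88} introduced positive isotropic curvature and used it to reach the same conclusion for closed, simply connected manifolds under pointwise pinching. Brendle and Schoen \cite{BS09} later obtained a diffeomorphism by means of the Ricci flow, and Ni and Wilking \cite{NW10} showed that it is enough to pinch the flag curvature.

In 2025, Li found a condition that is weaker than all of these pinching assumptions and still gives a sphere theorem. The aim of this note is a simpler proof of his result.

\begin{theorem}[{Li \cite[Theorem 1.1]{Li25}}]\label{thm main}
Let $n\geq4$, and let $(M^n,g)$ be a closed Riemannian manifold with $\pi_1(M)$ finite. Assume that every orthonormal four-frame $\{e_1,e_2,e_3,e_4\}$ tangent to $M$ satisfies
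\begin{equation}\label{eq condition}
R_{1313}+R_{1414}+R_{2323}+R_{2424}>\frac12\left(R_{1212}+R_{3434}\right).
\end{equation}
Then the universal cover $\widetilde M$ is homeomorphic to $\mathbb{S}^n$. When $n=4$ or $n\geq12$, it is diffeomorphic to $\mathbb{S}^n$.
\end{theorem}

We follow Li in deducing this from the known sphere theorems for positive isotropic curvature, which are stated in Section \ref{sec proof} and used exactly as in \cite{Li25}. Everything specific to \eqref{eq condition} lies in the next statement, and this is the part that we simplify.

\begin{theorem}[{Li \cite[Theorem 1.2]{Li25}}]\label{thm PIC}
In dimension $n\geq4$, an algebraic curvature tensor that satisfies \eqref{eq condition} on every orthonormal four-frame has positive isotropic curvature.
\end{theorem}

Our argument runs as follows. A four-frame identifies its span with $\mathbb{C}^2$. Averaging the curvature tensor over $\U$ preserves \eqref{eq condition} and does not change the isotropic curvature of the frame. The average is a linear combination of the curvature tensors of $\mathbb{S}^4$ and $\mathbb{CP}^2$. On the given frame, $\mathbb{CP}^2$ contributes zero both to the isotropic curvature and to the difference of the two sides of \eqref{eq condition}. Only the round sphere remains, and for it the implication is obvious.

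Two other routes to Theorem \ref{thm PIC} are available. Li applies \eqref{eq condition} to three specially chosen frames, expands the sectional curvatures of the rotated frames in components, and combines the results through the Bianchi identity. Costa and Ribeiro \cite{CR14} had earlier treated an equivalent condition for $n=4$, and their pointwise argument can be applied on each four-dimensional subspace. It rests on the Hodge splitting of the curvature operator and on two formulas, which express the extreme biorthogonal and isotropic curvatures through the eigenvalues of $W^\pm$. The proof below needs no special frames, no expansions, and no Weyl decomposition. It also explains the constant $\frac12$: this is the value for which the contribution of $\mathbb{CP}^2$ drops out. More recent work of Ge \cite{Ge26} and of Li, Matinpour, and Petersen \cite{LMP26} concerns Yau's pinching problem, under lower curvature bounds that \eqref{eq condition} does not imply.

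The ingredients of our argument are not new. The closest precedent in method is the work of Richard and Seshadri \cite[Section 3]{RS16} on Ricci flow invariant cones. They average over $\mathrm{SU}(2)$ and then use the eigenvectors of $W^+$ to reach a combination of the same two model tensors. The description of unitary invariant curvature tensors in Lemma \ref{lemma models} is classical (see Tricerri and Vanhecke \cite{TV81}), and we include a direct proof. The identity \eqref{eq mean} is a variant of Berger's formula \cite{Berger66} for the mean holomorphic sectional curvature. That $\mathbb{CP}^m$ gives equality in \eqref{eq condition} was Li's motivation for the condition \cite[Section 2.3]{Li25}. What we add is the observation that, by symmetry, this one example proves the implication.

Section \ref{sec conditions} fixes notation and contains two short lemmas. Theorems \ref{thm PIC} and \ref{thm main} are proved in Section \ref{sec proof}.

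\section{Curvature Conditions}\label{sec conditions}

In this section, $E$ is a four-dimensional Euclidean space with a fixed orthonormal basis $\{e_1,e_2,e_3,e_4\}$.

\subsection{Preliminaries}
An algebraic curvature tensor $R$ is a symmetric bilinear form on two-vectors that obeys the first Bianchi identity. We write $R(X,Y,Z,W)=R(X\wedge Y,Z\wedge W)$ and $R_{ijkl}=R(e_i,e_j,e_k,e_l)$, with the sign for which $R_{1212}$ is a sectional curvature. Recall that $R=0$ if $R(X,Y,X,Y)=0$ for all $X$ and $Y$ \cite[Vol.~I, Chapter V, \S1]{KN}.

We shall compare two linear functions of a curvature tensor $R$ on $E$:
\begin{align*}
\cP(R)&=R_{1313}+R_{1414}+R_{2323}+R_{2424}-\tfrac12\left(R_{1212}+R_{3434}\right),\\
\cI(R)&=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}.
\end{align*}

Give $E$ the orthogonal complex structure $J$ with $Je_1=e_2$ and $Je_3=e_4$. Let $\U$ be the group of linear isometries of $E$ that commute with $J$. It is transitive on unit vectors, and it acts on curvature tensors by
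\[
(u^*R)(X,Y,Z,W)=R(uX,uY,uZ,uW).
\]

\subsection{Basic properties}

\begin{lemma}\label{lemma invariance}
For every algebraic curvature tensor $R$ on $E$ and every $u\in\U$, we have $\cI(u^*R)=\cI(R)$.
\end{lemma}

\begin{proof}
Let $\omega=e_1\wedge e_2+e_3\wedge e_4$. Since $R(\omega,\omega)=R_{1212}+R_{3434}+2R_{1234}$,
\[
\cI(R)=\sum_{1\leq i<j\leq4}R_{ijij}-R(\omega,\omega).
\]
The sum is half the scalar curvature of $R$, which no isometry of $E$ changes. The two-vector $\omega$ is dual to the K\"ahler form $\langle J\cdot,\cdot\rangle$, so $u$ fixes it.
\end{proof}

\subsection{The sphere and the complex projective plane}
The curvature tensors of the unit sphere and of the Fubini--Study metric are (see \cite[Vol.~II, Chapter IX, \S7]{KN})
\begin{align*}
\RS(X,Y,Z,W)&=\langle X,Z\rangle\langle Y,W\rangle-\langle X,W\rangle\langle Y,Z\rangle,\\
\RC(X,Y,Z,W)&=\RS(X,Y,Z,W)+\RS(JX,JY,Z,W)\\
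&\quad+2\langle JX,Y\rangle\langle JZ,W\rangle.
\end{align*}
Both are $\U$-invariant, and they take the following values.
\begin{equation}\label{eq table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cc}
 & R_{1212},\,R_{3434} & R_{1313},\,R_{1414},\,R_{2323},\,R_{2424} & R_{1234} & \cP & \cI\\ \hline
\RS & 1 & 1 & 0 & 3 & 4\\
\RC & 4 & 1 & 2 & 0 & 0
\end{array}
\end{equation}

\begin{lemma}\label{lemma models}
Every $\U$-invariant algebraic curvature tensor $R$ on $E$ has the form $a\RS+b\RC$ with $a,b\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Choose $a$ and $b$ with $a+4b=R_{1212}$ and $a+b=R_{1313}$. Then $T=R-a\RS-b\RC$ is $\U$-invariant, and $T_{1212}=T_{1313}=0$.

The rotations of the $e_3e_4$-plane belong to $\U$ and fix $e_1$, so they preserve the symmetric bilinear form $T(e_1,\cdot,e_1,\cdot)$. This form, which has $e_1$ in its kernel, is therefore diagonal with entries $0,T_{1212},T_{1313},T_{1313}$. Hence it vanishes. As $\U$ is transitive on unit vectors, $T(X,Y,X,Y)=0$ for all $X$ and $Y$, and so $T=0$.
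\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

We use the following notion from \cite{MM88}.

\begin{definition}
An algebraic curvature tensor $R$ has \emph{positive isotropic curvature} when
$R_{1313}+R_{1414}+R_{2323}+R_{2424}>2R_{1234}$
on every orthonormal four-frame.
\end{definition}

Theorem \ref{thm PIC} comes from a mean value identity.

\begin{proposition}\label{prop mean}
Let $du$ be the Haar probability measure on $\U$. Every algebraic curvature tensor $R$ on $E$ satisfies
\begin{equation}\label{eq mean}
\cI(R)=\frac43\int_{\U}\cP(u^*R)\,du.
\end{equation}
\end{proposition}

\begin{proof}
The average $\bar R=\int_{\U}u^*R\,du$ is a $\U$-invariant algebraic curvature tensor, so $\bar R=a\RS+b\RC$ by Lemma \ref{lemma models}. Linearity, Lemma \ref{lemma invariance}, and \eqref{eq table} give
\[
\cI(R)=\cI(\bar R)=4a
\qquad\text{and}\qquad
\int_{\U}\cP(u^*R)\,du=\cP(\bar R)=3a. \qedhere
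\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm PIC}]
Take any orthonormal four-frame $\{e_1,e_2,e_3,e_4\}$ and restrict $R$ to its span $E$. For $u\in\U$, condition \eqref{eq condition} on the frame $\{ue_1,ue_2,ue_3,ue_4\}$ says that $\cP(u^*R)>0$. Hence $\cI(R)>0$ by \eqref{eq mean}.
\end{proof}

In the same way, the non-strict form of \eqref{eq condition} gives nonnegative isotropic curvature.

The passage from curvature to topology is made by the following published results.

\begin{theorem}\label{thm known}
Let $N^n$, $n\geq4$, be a closed, simply connected Riemannian manifold with positive isotropic curvature.
\begin{enumerate}
\item \textup{(Micallef and Moore \cite{MM88})} $N$ is homeomorphic to $\mathbb{S}^n$.
\item \textup{(Hamilton \cite{Hamilton97}, Chen and Zhu \cite{CZ06})} If $n=4$, then $N$ is diffeomorphic to $\mathbb{S}^4$.
\item \textup{(Brendle \cite[Theorem 1.4]{Brendle19})} If $n\geq12$, then $N$ is diffeomorphic to $\mathbb{S}^n$.
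\end{enumerate}
\end{theorem}

Parts (2) and (3) are the simply connected cases of the cited classifications. These apply to closed manifolds with no nontrivial incompressible $(n-1)$-dimensional space form, a condition that is automatic when $\pi_1(N)$ is trivial. They present $N$ as a connected sum of compact isometric quotients of $\mathbb{S}^n$ and $\mathbb{S}^{n-1}\times\mathbb{R}$. By van Kampen's theorem, every summand is then $\mathbb{S}^n$.

\begin{proof}[Proof of Theorem \ref{thm main}]
The covering $\widetilde M\to M$ has finitely many sheets, so $\widetilde M$ is closed. The lifted metric satisfies \eqref{eq condition}, and thus has positive isotropic curvature by Theorem \ref{thm PIC}. Now apply Theorem \ref{thm known} with $N=\widetilde M$.
\end{proof}

A recent preprint of Brendle and Tsiamis \cite{BT26} extends the classification of \cite{Brendle19} to all dimensions. Granting that result, the same proof gives a diffeomorphism for every $n\geq4$. Nothing above depends on it.

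\end{document}
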